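\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hx}{L_{\mathrm H}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\title[Heat kernels on tori of fixed diameter]{On Baernstein's minimum problem for heat kernels of flat tori and a hexagonal to square transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
As a model for Landau's constant, Baernstein proposed to study the minimum of the heat kernel on flat tori of fixed diameter. We show that the analogue of Rademacher's hexagonal conjecture is false for this problem. At diameter one, the hexagonal torus is the unique minimizer for $t\ge1/2$, but it is not even a local minimizer for $t\le1/5$. As $t\downarrow0$ the minimizers converge to the square torus, and
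\[
 \min_{L}\min_{z}K_L(z,t)
 =\frac{e^{-1/(4t)}}{2\pi t}\Bigl(1+(1+o(1))\,t\log^2t\Bigr),
\]
which is asymptotically two thirds of the hexagonal value. In every dimension $n\ge2$ we find the leading term of the infimum and prove that no lattice is optimal for all times.
\end{abstract}
\maketitle

\section{Introduction and main results}
Landau's constant is the largest number $\mathcal L$ such that the image of every holomorphic function on the unit disc with $|f'(0)|=1$ contains discs of every radius less than $\mathcal L$. Finding it amounts to a minimum problem for discrete sets $X\subset\R^2$ of covering radius one: make the infimum of the hyperbolic density of $\R^2\setminus X$ as small as possible. Rademacher's conjectured value~\cite{Rad} comes from the hexagonal lattice. Baernstein repeatedly suggested studying the corresponding question for the heat kernel of a flat torus, again at fixed covering radius; see~\cite{Ba94,Ba97,BV} and the account in~\cite[Section~1]{Fa}. In this paper we decide whether the hexagonal lattice is extremal for the heat kernel.

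For a lattice $L\subset\R^n$, the heat kernel of $\R^n/L$ and its minimum are
\begin{equation}\label{eq:heat}
 K_L(z,t)=(4\pi t)^{-n/2}\sum_{\lambda\in L}e^{-|z-\lambda|^2/(4t)},
 \qquad k(t,L)=\min_{z\in\R^n}K_L(z,t).
\end{equation}
The covering radius $\mu(L)=\max_z\dist(z,L)$ is the diameter of the torus. A point where this maximum is attained is a \emph{deep hole}. The problem is to minimize $k(t,L)$ subject to $\mu(L)=1$. We identify lattices that differ by an orthogonal transformation. In the plane, $\Hx$ denotes the hexagonal lattice of minimal distance $\sqrt3$. Both $\Hx$ and $\sqrt2\,\Z^2$ have covering radius one. The analogue of Rademacher's conjecture asserts that $\Hx$ is a minimizer for every $t>0$.

\begin{theorem}[The planar problem]\label{thm:main}
For every $t>0$, the function $k(t,\cdot)$ attains its minimum among lattices $L\subset\R^2$ with $\mu(L)=1$. The following statements hold.
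\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item If $t\ge1/2$, then $\Hx$ is the unique minimizer.
\item If $0<t\le1/5$, then $\Hx$ is not a local minimizer.
\item As $t\downarrow0$, the minimizers converge to $\sqrt2\,\Z^2$, and
\begin{equation}\label{eq:asymptotic}
 \min_{\mu(L)=1}k(t,L)
 =\frac{e^{-1/(4t)}}{2\pi t}\Bigl(1+(1+o(1))\,t\log^2t\Bigr).
\end{equation}
In particular, the ratio of this minimum to $k(t,\Hx)$ tends to $2/3$.
\end{enumerate}
\end{theorem}

Thus the hexagonal lattice ceases to be optimal at some time between $1/5$ and $1/2$. We do not determine that time, and we do not prove that optimality is lost only once in this interval.

The failure at small times occurs for every lattice, in every dimension greater than one.

\begin{theorem}[All dimensions]\label{thm:general}
Let $n\ge2$. Then
\begin{equation}\label{eq:two}
 \lim_{t\downarrow0}\,(4\pi t)^{n/2}e^{1/(4t)}\inf_{\mu(L)=1}k(t,L)=2,
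\end{equation}
whereas every fixed lattice $L\subset\R^n$ with $\mu(L)=1$ satisfies
\begin{equation}\label{eq:strict}
 \liminf_{t\downarrow0}\,(4\pi t)^{n/2}e^{1/(4t)}k(t,L)>2.
\end{equation}
Consequently each lattice fails to be a minimizer for all sufficiently small $t$. The limit~\eqref{eq:two} is unchanged if lattices are replaced by arbitrary locally finite sets of covering radius one, with an infimum over $z$ in~\eqref{eq:heat}.
\end{theorem}

The closest earlier result is Baernstein's theorem~\cite[Theorem~1]{Ba97}, which we use in the following form:
\begin{equation}\label{eq:baernstein}
 k(t,\Hx)=K_{\Hx}(o,t)\quad\text{for every $t>0$ and every deep hole $o$ of $\Hx$.}
\end{equation}
Burchard and Mart\'inez~\cite{BM} showed that the hexagonal heat kernel decreases along minimizing geodesics issuing from the origin. Chen, Long and Zhang~\cite{CLZ} proved that the heat kernel of every flat two-torus has four or six critical points. Bachoc, Moustrou, Vallentin and Zimmermann~\cite{BMVZ} studied when the coldest points of a lattice are deep holes.

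The problem at fixed area has a different answer. Montgomery~\cite{Mo} proved that the hexagonal torus minimizes the maximum of the heat kernel. B\'etermin, Faulhuber and Steinerberger~\cite{BFS} proved that it \emph{maximizes} the minimum. Both results hold at every time. At fixed covering radius, $k(t,L)$ tends to the reciprocal of the area as $t\to\infty$. The limiting problem is therefore the thinnest covering problem, whose solution is hexagonal by Kershner's theorem~\cite{Ke}. Theorem~\ref{thm:main}(1) extends this conclusion, for lattices, to an explicit half-line of times.

The transition is caused by the motion of the coldest point. If the heat kernel is evaluated at a deep hole, then $\Hx$ is optimal at all times (Proposition~\ref{prop:hole}). For a deformed lattice, however, the coldest point leaves the deep hole, and at small times the resulting gain exceeds the cost of the deformation. We prove this by a joint second variation in the lattice and the point. At large times we use Poisson summation. The three leading waves complete to a square, and the area deficit absorbs all remaining terms. At small times the problem is governed by the three lattice points nearest to the coldest point.

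Section~\ref{sec:geometry} gives the parametrization and the existence of minimizers. Section~\ref{sec:global} proves the global comparison for large times, and Section~\ref{sec:local} proves the instability of $\Hx$. Section~\ref{sec:small} treats small times and completes the main proofs. The elementary numerical inequalities are collected in Appendix~\ref{app}.

\section{Fundamental triangles and duality}\label{sec:geometry}
We put $\alpha=1/(4t)$ and work with
\[
 U(\alpha,L,z)=\sum_{\lambda\in L}e^{-\alpha|z-\lambda|^2},\qquad
 m(\alpha,L)=\min_zU(\alpha,L,z)=(4\pi t)^{n/2}k(t,L).
\]
In Sections~\ref{sec:geometry}--\ref{sec:local} the dimension is two.

A \emph{fundamental triangle} of $L$ is a lattice triangle two of whose edge vectors form a basis. Every planar lattice has a nonobtuse fundamental triangle. The circumcentre of any such triangle is a deep hole, and its circumradius is $\mu(L)$; see~\cite{CS}. Thus the lattices with $\mu(L)=1$ are parametrized by the nonobtuse triangles inscribed in the unit circle.

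\begin{proposition}\label{prop:exist}
For each $\alpha>0$, the minimum $M(\alpha)=\min_{\mu(L)=1}m(\alpha,L)$ is attained.
\end{proposition}
\begin{proof}
The function $m(\alpha,\cdot)$ depends continuously on the triangle. Let $\ell$ be the shortest side. Every $z$ is within distance one of a lattice point, and hence within distance two of at least $1/\ell$ lattice points. So $m(\alpha,L)\ge e^{-4\alpha}/\ell$, and the sublevel sets are compact.
\end{proof}

Let $\omega=e^{2\pi i/3}$. The set
\[
 X=1+i\sqrt3\,\Z[\omega]
\]
is a translate of $\Hx$ with a deep hole at the origin. Its points nearest to the origin are $1,\omega,\omega^2$, and it is invariant under multiplication by $\omega$. Define
\begin{equation}\label{eq:moments}
 S_j=\sum_{\lambda\in X}|\lambda|^{2j}e^{-\alpha|\lambda|^2}\quad(j=0,1,2),
 \qquad
 C=\sum_{\lambda\in X}\Re(\lambda^3)\,e^{-\alpha|\lambda|^2}.
\end{equation}
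By~\eqref{eq:baernstein}, $S_0=m(\alpha,\Hx)$. The next convexity observation is included only for comparison, with no claim of novelty.

\begin{proposition}\label{prop:hole}
If $\mu(L)=1$ and $o$ is the circumcentre of a nonobtuse fundamental triangle of $L$, then $U(\alpha,L,o)\ge S_0$ for every $\alpha>0$.
\end{proposition}
\begin{proof}
Move the origin to the centroid of the triangle. The lattice becomes $gX$ for a linear map $g$, and $\frac13\sum_j|g\omega^j|^2=1-|o|^2$. Give $\lambda\in X$ the probability $e^{-\alpha|\lambda|^2}/S_0$. Then $\lambda$ has mean zero and scalar covariance. Since $S_1\ge S_0$,
\[
 \mathbb E|g\lambda-o|^2=\frac{S_1}{S_0}(1-|o|^2)+|o|^2
 \le\frac{S_1}{S_0}=\mathbb E|\lambda|^2.
\]
Apply Jensen's inequality to $U(\alpha,L,o)/S_0=\mathbb E\,e^{\alpha(|\lambda|^2-|g\lambda-o|^2)}$.
\end{proof}

We next write $U$ on the dual lattice. Below, $\{i,j,l\}=\{1,2,3\}$. Let $\theta_i\in(0,\pi/2]$ be the angles of the triangle. Its sides are $2\sin\theta_i$, and the covolume of $L$ is $A=4\sin\theta_1\sin\theta_2\sin\theta_3$. The covolume of $\Hx$ is $A_0=3\sqrt3/2$. Put
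\[
 s_i=\tfrac43\sin^2\theta_i,\qquad \sigma=A_0/A,\qquad \nu_i=\sigma^2s_i.
\]
Since $\sum\sin^2\theta_i\le9/4$ in every triangle,
\begin{equation}\label{eq:constraints}
 s_1+s_2+s_3\le3,\qquad s_1s_2s_3=\sigma^{-2},\qquad \nu_i=\frac1{s_js_l}.
\end{equation}
In particular $\sigma\ge1$, with equality only for $\Hx$.

Rotate the cyclically oriented sides by a right angle and divide them by $A$. This gives generators $w_1,w_2,w_3$ of the dual lattice with $\sum w_i=0$ and $|w_i|^2=4\nu_i/9$. Write $\one=(1,1,1)$. For $k\in\Z^3/\Z\one$ we have $\frac94|\sum k_iw_i|^2=Q_\nu(k)$, where
\begin{equation}\label{eq:Q}
 Q_\nu(k)=\sum_i\nu_i(k_i-k_j)(k_i-k_l)=\sum_ip_i(k_j-k_l)^2,
 \qquad p_i=\frac{\nu_j+\nu_l-\nu_i}2\ge0.
\end{equation}
Put $x=4\pi^2/(9\alpha)$ and $\varphi_i=2\pi w_i\cdot z$, so that $\sum\varphi_i=0$. Poisson summation gives
\begin{equation}\label{eq:poisson}
 U(\alpha,L,z)=\frac{\pi}{\alpha A_0}\,\sigma P(\nu,\varphi),\qquad
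 P(\nu,\varphi)=\sum_{k\in\Z^3/\Z\one}e^{-xQ_\nu(k)}\cos(k\cdot\varphi).
\end{equation}
Call $\varphi^*$ a \emph{hole phase} if $\sum\varphi_i^*=0$ and $\varphi^*\equiv\pm\frac{2\pi}3\one$ modulo $2\pi\Z^3$. These are the phases of the deep holes of $\Hx$. The number $P_0=P(\one,\varphi^*)$ is the same for all of them.

Let $N(k)=Q_{\one}(k)$, and let $r(N)$ count the classes $k$ with $N(k)=N$. Then $r(1)=6$ and $r(2)=0$.

\begin{lemma}\label{lem:Q}
We have $r(N)\le3N$ for $N\ge3$, and
\[
 Q_\nu(k)\ge\tfrac23\bigl(\min_i\nu_i\bigr)N(k),\qquad
 |Q_\nu(k)-N(k)|\le|\nu-\one|\,N(k).
\]
\end{lemma}
\begin{proof}
Put $(d_1,d_2,d_3)=(k_2-k_3,k_3-k_1,k_1-k_2)$. Then $\sum d_i=0$ and
\[
 N=\tfrac12\sum_i d_i^2=d_2^2+d_2d_3+d_3^2.
\]
Thus $|d_2|\le2\sqrt{N/3}$, and each $d_2$ admits at most two values of $d_3$. Hence $r(N)\le2+8\sqrt{N/3}\le3N$ for $N\ge4$, while $r(3)=6$.

Suppose $p_1\le p_2\le p_3$, so that $\min\nu_i=p_1+p_2$. Since $d_2^2+d_3^2\ge2N/3$,
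\[
 Q_\nu\ge2p_1N+\tfrac23(p_2-p_1)N\ge\tfrac23(p_1+p_2)N.
\]
Finally, $Q_\nu-N=-\sum_i(\nu_i-1)d_jd_l$ and $\sum_i(d_jd_l)^2=N^2$. The Cauchy--Schwarz inequality gives the last assertion.
\end{proof}

\section{The global comparison for large times}\label{sec:global}
We compare all lattices and all points with a deep hole of $\Hx$. Throughout this section $\alpha\le1/2$, so that $x\ge8\pi^2/9>8.77$.

\begin{theorem}\label{thm:global}
If $0<\alpha\le1/2$, $\mu(L)=1$ and $L\ne\Hx$, then $U(\alpha,L,z)>S_0$ for every $z\in\R^2$.
\end{theorem}

By~\eqref{eq:poisson}, we must show that $\sigma P(\nu,\varphi)>P_0$ whenever $\sigma>1$. Write
\begin{equation}\label{eq:split}
 P(\nu,\varphi)=1+2\sum_ie^{-x\nu_i}\cos\varphi_i+R(\nu,\varphi),
\end{equation}
where $R$ collects the terms with $N(k)\ge3$. We first reduce the problem to a small neighbourhood of $\Hx$.

\begin{lemma}\label{lem:far}
We have $0.999<P_0<1$. Moreover, $\sigma P(\nu,\varphi)>P_0$ unless
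\begin{equation}\label{eq:near}
 \min_is_i>0.9\qquad\text{and}\qquad\sigma<1+\tfrac1{400}.
\end{equation}
\end{lemma}
\begin{proof}
Write $\min s_i=1-2d$, where $0\le d<1/2$. By~\eqref{eq:constraints}, $s_js_l\le(1+d)^2$ for every pair. Therefore
\[
 \nu_i\ge(1+d)^{-2},\qquad \sigma^{-2}\le(1-2d)(1+d)^2\le1-3d^2,
\]
and so $\sigma^{-1}\le1-\frac32d^2$. Put $E=e^{-x/(1+d)^2}$ and $\rho=E^{2/3}<0.075$. Lemma~\ref{lem:Q} gives
\[
 |R|\le\sum_{N\ge3}3N\rho^N\le\frac{9\rho^3}{1-4\rho/3}\le10E^2.
\]
For $\Hx$ this reads $|P_0-1+3e^{-x}|\le10e^{-2x}$, which proves the first assertion. In general it gives $P\ge1-7E$.

If $d\ge1/20$, then $7E\le\frac32d^2$ by Lemma~\ref{lem:num1}, and $\sigma P\ge1$. If $d<1/20$, the same lemma gives $7E<1/401$. Thus $\sigma P\ge1$ as soon as $\sigma\ge401/400$.
\end{proof}

Given $\varphi$, choose unit complex numbers $\zeta_i$ with
\[
 \zeta_2\bar\zeta_3=e^{i\varphi_1},\qquad
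 \zeta_3\bar\zeta_1=e^{i\varphi_2},\qquad
 \zeta_1\bar\zeta_2=e^{i\varphi_3},
\]
and put $V=\zeta_1+\zeta_2+\zeta_3$. This sum controls the distance to the hole phases.

\begin{lemma}\label{lem:phase}
There is a hole phase $\varphi^*$ with $|\varphi-\varphi^*|\le16|V|$.
\end{lemma}
\begin{proof}
In the plane $\sum\varphi_i=0$, the points of $2\pi\Z^3$ form a lattice of covering radius $2\pi\sqrt{2/3}<16/3$. This settles the case $|V|\ge1/3$.

Let $|V|<1/3$, and choose representatives $\tilde\varphi_i\in[-\pi,\pi]$. Since $|\zeta_j+\zeta_l|=2\cos(\tilde\varphi_i/2)$, we have $|2\cos(\tilde\varphi_i/2)-1|\le|V|$. The function $2\cos(u/2)$ is concave on $[0,\pi]$, with values $2$ at $0$ and $1$ at $2\pi/3$. It follows that
\[
 \tilde\varphi_i=\pm\frac{2\pi}3+\psi_i,\qquad
 |\psi_i|\le\frac{2\pi}3|V|<\frac{2\pi}9.
\]
As $\sum\tilde\varphi_i\in2\pi\Z$, the three signs agree and $\sum\psi_i=0$. Take $\varphi^*=\varphi-\psi$.
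\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
By Lemma~\ref{lem:far} we may assume~\eqref{eq:near}. Put
\[
 \gamma=\sigma-1\in(0,\tfrac1{400}),\qquad
 \varepsilon=|\nu-\one|,\qquad \tau=\sum_i(\nu_i-1).
\]
We first bound the deformation by the area deficit $\gamma$. Since $0.9<s_i<1.2$,
\[
 \frac{|s-\one|^2}{2.4}\le\sum_i(s_i-1-\log s_i)\le2\log\sigma\le2\gamma.
\]
Also $\nu-\one=\sigma^2(s-\one)+(\sigma^2-1)\one$, $\ \nu_1\nu_2\nu_3=\sigma^4\ge1$, and $\sum\nu_i\le3\sigma^2$. Consequently
\begin{equation}\label{eq:deficit}
 \varepsilon\le(2.21+0.18)\sqrt\gamma\le2.4\sqrt\gamma\le0.12,
 \qquad 0\le\tau\le7\gamma.
\end{equation}
Write $\nu_i=1+\tau/3+\eta_i$. Then $\sum\eta_i=0$, $|\eta|\le\varepsilon$ and $|\eta_i|\le\sqrt{2/3}\,\varepsilon\le0.1$.

Next we complete the square in the three leading waves. Set
\[
 b=e^{-x(1+\tau/3)/2},\qquad b_i=e^{-xp_i}=be^{x\eta_i},\qquad W=\sum_ib_i\zeta_i.
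\]
Since $b_jb_l=e^{-x\nu_i}$, Taylor's formula for $e^{2x\eta_i}$ gives
\begin{equation}\label{eq:square}
 2\sum_ie^{-x\nu_i}\cos\varphi_i=|W|^2-\sum_ib_i^2
 \ge|W|^2-3e^{-x}-2x^2e^{-0.8x}\varepsilon^2.
\end{equation}
Moreover $V=W/b-\sum_i(e^{x\eta_i}-1)\zeta_i$, so that
\begin{equation}\label{eq:V}
 |V|^2\le2e^{1.01x}|W|^2+6x^2e^{0.2x}\varepsilon^2.
\end{equation}

It remains to expand $R$ at $(\one,\varphi^*)$, with $\varphi^*$ from Lemma~\ref{lem:phase}. Put $\psi=\varphi-\varphi^*$. Cyclic permutation of $k$ preserves both $N(k)$ and $k\cdot\varphi^*$ modulo $2\pi$. Hence the first variation of $R$ in $\psi$ vanishes, and its first variation in $\nu$ equals $c\tau$ with
\[
 |c|\le\frac x3\sum_{N\ge3}3N^2e^{-xN}\le10xe^{-3x}.
\]
On the segment from $(\one,\varphi^*)$ to $(\nu,\varphi)$, Lemma~\ref{lem:Q} gives $Q\ge0.88N$. Since $\sum\psi_i=0$, we also have $|k\cdot\psi|\le\sqrt N|\psi|$. The second derivative of a summand along this segment is therefore at most
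\[
 e^{-0.88xN}\bigl(xN\varepsilon+\sqrt N|\psi|\bigr)^2
 \le2N^2e^{-0.88xN}(x^2\varepsilon^2+|\psi|^2)
\]
in absolute value. As $\sum_{N\ge3}3N^3e^{-0.88xN}\le82e^{-2.64x}$, we obtain
\begin{equation}\label{eq:tail}
 R(\nu,\varphi)\ge R(\one,\varphi^*)-70xe^{-3x}\gamma
 -82e^{-2.64x}\bigl(x^2\varepsilon^2+256|V|^2\bigr).
\end{equation}

Recall that $P_0=1-3e^{-x}+R(\one,\varphi^*)$. Combining \eqref{eq:split} and \eqref{eq:square}--\eqref{eq:tail} yields
\begin{align*}
 P-P_0\ge{}&\bigl(1-41984\,e^{-1.63x}\bigr)|W|^2-70xe^{-3x}\gamma\\
 &-\bigl(2x^2e^{-0.8x}+126034\,x^2e^{-2.44x}\bigr)\varepsilon^2.
\end{align*}
By Lemma~\ref{lem:num1} and~\eqref{eq:deficit},
\[
 P-P_0\ge-0.001\gamma-0.145\cdot5.76\,\gamma\ge-0.85\gamma.
\]
Thus $\sigma P-P_0\ge\gamma(P_0-0.85\sigma)>0$.
\end{proof}

\section{Instability of the hexagonal lattice}\label{sec:local}
We now stretch the fundamental triangle along an altitude and move the evaluation point along the same line.

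\begin{theorem}\label{thm:local}
Let $\alpha\ge5/4$. There is a continuous family of lattices $L_\varepsilon$ with $L_0=\Hx$ and $\mu(L_\varepsilon)=1$ such that $m(\alpha,L_\varepsilon)<m(\alpha,\Hx)$ for all sufficiently small $\varepsilon\ne0$.
\end{theorem}
\begin{proof}
For small real $\varepsilon$, the map $\lambda\mapsto\lambda+\varepsilon\bar\lambda$ sends $1,\omega,\omega^2$ to the vertices of an acute isosceles triangle. Its height is $\frac32(1+\varepsilon)$ and its base is $\sqrt3(1-\varepsilon)$, so its circumradius is
\[
 \mu_\varepsilon=\frac{1+\varepsilon+\varepsilon^2}{1+\varepsilon}
 =1+\varepsilon^2+O(\varepsilon^3).
\]
Hence, for each $c\in\R$, the points
\[
 \lambda_\varepsilon=\frac{\lambda+\varepsilon(\bar\lambda-c)}{\mu_\varepsilon},
 \qquad\lambda\in X,
\]
form a translate of a lattice $L_\varepsilon$ with $\mu(L_\varepsilon)=1$. We have
\[
 |\lambda_\varepsilon|^2=|\lambda|^2+2\varepsilon\Re(\lambda^2-c\lambda)
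 +\varepsilon^2\bigl(c^2-2c\Re\lambda-|\lambda|^2\bigr)+O(\varepsilon^3|\lambda|^2).
\]
By the threefold symmetry of $X$, the sum of $\lambda^j$ against a radial weight vanishes unless $3\mid j$. In particular, the first variation of $\sum e^{-\alpha|\lambda_\varepsilon|^2}$ is zero, and
\[
 \sum_{\lambda\in X}\bigl(\Re(\lambda^2-c\lambda)\bigr)^2e^{-\alpha|\lambda|^2}
 =\tfrac12(S_2-2cC+c^2S_1).
\]
Gaussian decay justifies termwise differentiation. We obtain
\[
 m(\alpha,L_\varepsilon)\le\sum_{\lambda\in X}e^{-\alpha|\lambda_\varepsilon|^2}
 =S_0+\alpha\,q(c)\,\varepsilon^2+O(\varepsilon^3),
\]
where
\[
 q(c)=(S_1+\alpha S_2)-2\alpha Cc+(\alpha S_1-S_0)c^2.
\]
By Lemma~\ref{lem:num2}, this quadratic has positive discriminant. Thus $q(c)<0$ for some $c$. Since $S_0=m(\alpha,\Hx)$ by~\eqref{eq:baernstein}, the theorem follows.
\end{proof}

\section{Small times and the main theorems}\label{sec:small}
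We begin with a lower bound that uses neither periodicity nor the dimension. We then determine how closely lattices can approach it.

\begin{lemma}\label{lem:two}
Let $Y\subset\R^n$ be locally finite with covering radius at most one, and let $\alpha\ge1$. If $a_1,a_2$ are two points of $Y$ nearest to $z$, then
\[
 e^{-\alpha|z-a_1|^2}+e^{-\alpha|z-a_2|^2}\ge2e^{-\alpha}.
\]
\end{lemma}
\begin{proof}
Let $|z-a_1|=1-s\le|z-a_2|$, where $0\le s\le1$. Move from $z$ directly away from $a_1$ by a distance slightly greater than $s$. The point reached is within distance one of a point of $Y$ other than $a_1$. Hence $|z-a_2|\le1+s$, and the sum is at least
\[
 2e^{-\alpha}e^{-\alpha s^2}\cosh(2\alpha s).
\]
By convexity, $\log\cosh(2\alpha s)\ge\alpha\log\cosh2s$. Finally $\log\cosh2s\ge s^2$ on $[0,1]$, because $u\mapsto\log\cosh\sqrt u$ is concave and $\log\cosh2>1$.
\end{proof}

\begin{theorem}\label{thm:small}
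In the plane, as $\alpha\to\infty$,
\[
 e^\alpha M(\alpha)=2+(1+o(1))\frac{\log^2\alpha}{2\alpha},
\]
and the minimizing lattices converge to $\sqrt2\,\Z^2$.
\end{theorem}
\begin{proof}
Put $\delta=e^\alpha M(\alpha)-2$. For the upper bound, let $p>0$ be small and consider the points
\[
 \bigl(j\sqrt{1-p^2},\,k(1+p)\bigr),\qquad j,k\in\Z,\quad j+k\text{ odd}.
\]
They form a translate of a lattice. The triangle with vertices $(\pm\sqrt{1-p^2},0)$ and $(0,1+p)$ is acute and fundamental, with circumcentre $(0,p)$ and circumradius one. The Gaussian sum at the origin is
\[
 2e^{-\alpha(1-p^2)}+2e^{-\alpha(1+p)^2}+O(e^{-4\alpha}).
\]
Taking $p=(\log\alpha)/(2\alpha)$ gives
\begin{equation}\label{eq:upper}
 \delta\le\frac{\log^2\alpha}{2\alpha}+O\Bigl(\frac1\alpha\Bigr).
\end{equation}

For the lower bound, let $(L,z)$ be a minimizing pair, and let $a_1,a_2$ be two lattice points nearest to $z$. The vector $a_2-a_1$ is primitive, by strict convexity of the squared distance. Choose coordinates in which
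\[
 a_1=(-\ell,0),\qquad a_2=(\ell,0),\qquad z=(u,v),\quad v\ge0.
\]
Comparison with the lattice points $(\pm3\ell,0)$ shows that $|u|\le\ell$. The next row of lattice points contains a point $a_3=(\xi,h)$ with $h>0$ and $|\xi|\le\ell$. Let $(0,p)$ now denote the circumcentre of $a_1a_2a_3$, so that
\begin{equation}\label{eq:circle}
 \xi^2+h^2-2ph=\ell^2.
\end{equation}
With $q_i=|z-a_i|^2$, we have
\begin{equation}\label{eq:third}
 q_3-\frac{q_1+q_2}2=2h(p-v)-2u\xi,\qquad
 \max(q_1,q_2)-\frac{q_1+q_2}2=2\ell|u|.
\end{equation}
Since $q_3\ge\max(q_1,q_2)$, it follows that $p\ge v\ge0$. The fundamental triangle $a_1a_2a_3$ is therefore nonobtuse. Hence $\ell^2+p^2=1$ and $h\le1+p$.

Set $y=2\alpha\ell|u|$ and $B=2\alpha h(p-v)\ge0$. The normalized contribution of $a_1$ and $a_2$ is
\begin{equation}\label{eq:T}
 T=e^\alpha\bigl(e^{-\alpha q_1}+e^{-\alpha q_2}\bigr)
 =2e^{\alpha(p^2-v^2)}e^{-\alpha u^2}\cosh y,
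\end{equation}
and $T\ge2$ by Lemma~\ref{lem:two}. By~\eqref{eq:third}, the normalized contribution of $a_3$ is at least $Te^{-B-y}/(2\cosh y)\ge e^{-B-2y}$. Thus
\begin{equation}\label{eq:delta}
 \delta\ge(T-2)+e^{-B-2y}.
\end{equation}
For large $\alpha$ we have $T\le3$. Since $\alpha u^2\le y/2$, formula~\eqref{eq:T} gives
\[
 \alpha(p^2-v^2)+\frac y2\le\log3.
\]
In particular $y$ is bounded. Then \eqref{eq:upper} and~\eqref{eq:delta} imply $B\ge(1-o(1))\log\alpha$. On the other hand,
\[
 \log3\ge\alpha(p^2-v^2)\ge\alpha p(p-v)=\frac{Bp}{2h}\ge\frac{Bp}4.
\]
So $p\to0$ and $\ell\to1$. As $y$ is bounded, $\alpha u^2=y^2/(4\alpha\ell^2)\le\log\cosh y$ for large $\alpha$. Returning to~\eqref{eq:T}, we find
\[
 \delta\ge T-2\ge2\alpha(p-v)^2=\frac{B^2}{2\alpha h^2}
 \ge(1-o(1))\frac{\log^2\alpha}{2\alpha h^2}.
\]
Since $h\le1+o(1)$, comparison with~\eqref{eq:upper} proves the asymptotic formula and forces $h\to1$. Finally $\xi\to0$ by~\eqref{eq:circle}. The triangle converges to the one with vertices $(\pm1,0)$ and $(0,1)$, which is fundamental for the square lattice of side $\sqrt2$.
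\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence is Proposition~\ref{prop:exist}. With $\alpha=1/(4t)$, statements (1), (2) and~(3) follow from Theorems~\ref{thm:global}, \ref{thm:local} and~\ref{thm:small}, respectively. The ratio $2/3$ follows from $m(\alpha,\Hx)=S_0\sim3e^{-\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Lemma~\ref{lem:two} gives the lower bound in~\eqref{eq:two}, for lattices and for arbitrary sets.

For the upper bound, start from $Y_0=n^{-1/2}(2\Z+1)^n$. Its points nearest to the origin are the vertices of a cube inscribed in the unit sphere. Let $a$ be one of these vertices. For small $p>0$, let $Y_p$ be obtained from $Y_0$ by contracting the direction of $a$ by the factor $1-p$.

The cube is the union of $n!$ simplices that are spanned by its vertices and share the edge $[-a,a]$. After the contraction, the circumcentre of each simplex is orthogonal to $a$ and has length $O(p)$. Every point of a simplex is within the circumradius of one of its vertices. Therefore the covering radius $\mu_p$ of $Y_p$ satisfies
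\[
 (1-p)^2\le\mu_p^2\le(1-p)^2+O(p^2).
\]
In $Y_p/\mu_p$, the images of $\pm a$ have squared length $1-O(p^2)$. Every other vertex $a'$ has $|a'\cdot a|\le1-2/n$, so its image has squared length at least $1+cp$, where $c=c(n)>0$. The remaining points contribute $O(e^{-(1+c)\alpha})$ to the Gaussian sum at the origin, after decreasing $c$ if necessary. With $p=\alpha^{-2/3}$ this sum is $(2+o(1))e^{-\alpha}$, which proves~\eqref{eq:two}.

To prove~\eqref{eq:strict}, fix $L$ with $\mu(L)=1$. Suppose that $e^{\alpha_j}U(\alpha_j,L,z_j)\to2$ along a sequence $\alpha_j\to\infty$. Then
\begin{equation}\label{eq:deep}
 \dist(z_j,L)^2\ge1-O(1/\alpha_j).
\end{equation}
After lattice translations and passage to a subsequence, $z_j$ converges to a deep hole $o$. Let $D$ be the set of lattice points at distance one from $o$. The point $o$ lies in the interior of the convex hull of $D$; otherwise a small displacement would increase its distance to $L$. Hence $D$ has at least $n+1\ge3$ points, and there is $c'>0$ such that
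\[
 \dist(z,L)^2\le1-c'|z-o|\qquad\text{for $z$ near $o$.}
\]
By~\eqref{eq:deep}, $|z_j-o|=O(1/\alpha_j)$. Each point of $D$ therefore contributes at least a fixed positive amount to $e^{\alpha_j}U(\alpha_j,L,z_j)$. The two nearest points already contribute at least $2$, by Lemma~\ref{lem:two}, and $D$ contains a further point. This is a contradiction.
\end{proof}

\appendix
\section{Numerical comparisons}\label{app}
The inequalities used above reduce to a few values of the exponential function.

\begin{lemma}\label{lem:num1}
Let $x\ge8.77$. Then
\[
 7e^{-x/(1+d)^2}\le\tfrac32d^2\quad\bigl(\tfrac1{20}\le d\le\tfrac12\bigr),
 \qquad
 7e^{-x/(1+d)^2}<\tfrac1{401}\quad\bigl(0\le d\le\tfrac1{20}\bigr),
\]
and
\begin{align*}
 2x^2e^{-0.8x}&<0.14,& 126034\,x^2e^{-2.44x}&<0.005,\\
 41984\,e^{-1.63x}&<1,& 70xe^{-3x}&<0.001.
\end{align*}
\end{lemma}
\begin{proof}
All left sides decrease in $x$ on this range, so we take $x=8.77$. The first inequality says that $g(d)=2\log d+x/(1+d)^2$ is at least $\log(14/3)$, which is less than $1.55$. The derivative $g'$ has the sign of the convex function $(1+d)^3-xd$. This function is positive at $1/20$ and negative at $1/2$. Hence $g$ is smallest at an endpoint, and $g(1/20)>1.9$, $g(1/2)>2.5$.

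The second inequality follows from $e^{-7.95}<3.53\cdot10^{-4}$. The others follow from $x^2<76.92$ and
\[
 e^{-7.016}<9\cdot10^{-4},\quad e^{-21.398}<5.1\cdot10^{-10},\quad
 e^{-14.29}<7\cdot10^{-7},\quad e^{-26}<10^{-11}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:num2}
For $\alpha\ge5/4$, the sums~\eqref{eq:moments} satisfy
\[
 (S_1+\alpha S_2)(\alpha S_1-S_0)<\alpha^2C^2.
\]
\end{lemma}
\begin{proof}
Divide all four sums by $3e^{-\alpha}$, keeping their names. Put
\[
 y=e^{-3\alpha}\le y_0=e^{-15/4}<0.02352.
\]
The squared lengths in $X$ are integers $N\equiv1\pmod3$, with multiplicity $r(N)/2$. The values below $13$ are $1,4,7$. Their multiplicities are $3,3,6$, and on these shells $\Re\lambda^3$ equals $1,-8,10$, respectively. By Lemma~\ref{lem:Q}, the remaining terms of each normalized sum are bounded in absolute value by
\[
 \sum_{N=13,16,\ldots}\tfrac12N^3y^{(N-1)/3}\le1150\,y^4<y^2.
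\]
Therefore
\begin{align*}
 S_0&\ge1+y,& S_1&\le1+4y+15y^2,\\
 S_2&\le1+16y+99y^2,& C&\ge1-8y+19y^2>0.
\end{align*}
Both $S_1+\alpha S_2$ and $\alpha S_1-S_0$ are positive. Substitution gives
\begin{align*}
 (S_1+\alpha S_2)&(\alpha S_1-S_0)-\alpha^2C^2\\
 \le{}&-1+(36\alpha^2-9\alpha-5)y+(76\alpha^2-69\alpha-19)y^2\\
 &+(940\alpha^2+21\alpha-15)y^3+(1124\alpha^2+225\alpha)y^4.
\end{align*}
The term containing $y$ decreases for $\alpha\ge5/4$, so it is at most $40y_0<0.941$. With $\beta=\alpha-5/4$,
\[
 76\alpha^2-69\alpha-19=13.5+121\beta+76\beta^2
 \le30\bigl(1+3\beta+\tfrac92\beta^2\bigr)\le30e^{3\beta}.
\]
Hence the term containing $y^2$ is at most $30y_0^2<0.017$. The last two terms together are at most $990\alpha^2y^3<0.021$. Since $0.941+0.017+0.021<1$, the right side is negative.
\end{proof}

\end{document}
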